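\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conje}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sx}{\mathsf x}
\newcommand{\st}{\mathsf t}
\newcommand{\sz}{\mathsf z}
\newcommand{\ini}{\operatorname{in}}

\title{Zariski dense orbits of Y-systems and T-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

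\begin{document}
\maketitle

\begin{abstract}
The Zariski dense orbit conjecture predicts that a dominant rational self-map in characteristic zero has either a non-constant rational first integral or a dense orbit. Over the algebraic numbers it is open in general from dimension three onwards.

We prove the conjecture, in every dimension, for the Y-system of every quiver that has period 1 under mutation. The alternative that occurs is read off from two polynomials attached to the quiver. We also prove it for the associated T-system, unless two growth rates coincide and exceed 1; this covers all nondegenerate exchange matrices. The dense orbits have explicit rational initial values. The proof compares the monomial limits of the dynamics at large positive and large negative times.
\end{abstract}

\section{Introduction}

A map with a non-constant rational first integral cannot have a Zariski dense orbit. One of the central problems of arithmetic dynamics is whether this is the only obstruction. The following statement goes back to Zhang \cite{zhang}, and is due in this form to Amerik, Bogomolov and Rovinsky \cite{abr} and to Medvedev and Scanlon \cite{ms}.

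\begin{conje}\label{zdo}
Let $\varphi$ be a dominant rational self-map of an irreducible variety $X$ over an algebraically closed field $k$ of characteristic zero. Then either $H\circ\varphi=H$ for some non-constant $H\in k(X)$, or some point of $X(k)$ has a well defined forward orbit that is Zariski dense.
\end{conje}

For uncountable $k$ this was proved by Amerik and Campana \cite{ac}. The difficult case is $k=\overline\Q$, where countably many invariant subvarieties could contain every point. The conjecture is known for birational maps and endomorphisms of projective surfaces \cite{xie15,xie25}, for polynomial maps of the plane \cite{xie17}, and for some maps of threefolds \cite{mw}. In arbitrary dimension, the main known cases have a product or group structure \cite{ms,gs,gx}, or a fixed point with multiplicatively independent eigenvalues \cite{abr}. The last condition fails for symplectic maps, whose eigenvalues come in reciprocal pairs.

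Cluster algebras \cite{fz1} supply birational Poisson maps in every dimension. Fordy and Marsh \cite{fm} showed that the quivers on $N$ vertices having period 1 under mutation correspond to the integer tuples $(a_1,\ldots,a_{N-1})$ with $a_j=a_{N-j}$. Put $A_j=\max(a_j,0)$ and $C_j=\max(-a_j,0)$. The cluster variables then satisfy the T-system
\begin{equation}\label{T}
x_{n+N}\,x_n=\prod_{j=1}^{N-1}x_{n+j}^{A_j}+\prod_{j=1}^{N-1}x_{n+j}^{C_j},
\end{equation}
and the coefficients satisfy the Y-system \cite{fz4,nak,hi}
\begin{equation}\label{Y}
y_{n+N}\,y_n=\prod_{j=1}^{N-1}\frac{(1+y_{n+j})^{A_j}}{(1+y_{n+j}^{-1})^{C_j}} .
\end{equation}
Each recurrence defines a birational map of $N$-space, by shifting $N$ consecutive terms. Interchanging the $A_j$ with the $C_j$ leaves (\ref{T}) unchanged, and acts on (\ref{Y}) by $y_n\mapsto y_n^{-1}$.

Fordy and Hone \cite{fh} studied the degree growth of (\ref{T}) and the first integrals of its integrable cases. The closest result on orbit closures that we know is due to Lee, Li, Mills, Schiffler and Seceleanu \cite{llmss}. For a wild acyclic quiver, they show that the orbit of $(1,\ldots,1)$ under Coxeter mutation has a closure of dimension at least two. Here we obtain closures of full dimension.

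Write $A(z)=\sum A_jz^j$, $C(z)=\sum C_jz^j$, and
\[
P_A(z)=1+z^N-A(z),\qquad P_C(z)=1+z^N-C(z).
\]
If $A(1)\geq3$ then $P_A$ has a unique real root $\la_A>1$ (Lemma \ref{roots}). If $A(1)\leq2$ then all of its roots are roots of unity, and we set $\la_A=1$. The number $\la_C$ is defined in the same way.

\begin{thm}\label{mainY}
Conjecture \ref{zdo} holds for every Y-system (\ref{Y}). If $\max(\la_A,\la_C)>1$ and no root of unity is a common root of $P_A$ and $P_C$, then some point of $\Q^N$ has a Zariski dense orbit. In all other cases there is a non-constant rational first integral.
\end{thm}

\begin{thm}\label{mainT}
If $\la_A\neq\la_C$ then some point of $\Q^N$ has a Zariski dense orbit under the T-system (\ref{T}). If $\la_A=\la_C=1$ then there is a non-constant rational first integral. In particular, Conjecture \ref{zdo} holds for (\ref{T}) whenever the exchange matrix of the quiver is nondegenerate.
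\end{thm}

A dense set of rational points remains dense over any extension of $\Q$, so these statements apply to every $k$. We do not settle the T-systems with $\la_A=\la_C>1$.

We use orbits that escape to infinity for an $\ell$-adic absolute value. Dynamics near infinity was applied to Conjecture \ref{zdo} by Xie \cite{xie17}, and the regime in which a cluster map is close to a monomial map underlies the entropy computations in \cite{fh,ik}. The obstacle is that the limiting monomial map can have as many as $N-2$ independent first integrals. We overcome it with orbits that escape in both directions of time. The limits at the two ends differ by a small correction, and any invariant subvariety that follows such an orbit must be tangent to this correction. This is an algebraic counterpart of accessibility in partially hyperbolic dynamics \cite{bp}.

\subsection{Outline of the paper}

Section 2 illustrates the mechanism on a third-order recurrence. Section 3 puts (\ref{T}) and (\ref{Y}) in a common form and selects the weights that we need. Section 4 contains the two main steps, Propositions \ref{tangent} and \ref{orbit}. The theorems are proved in section 5, where examples are also given, and section 6 lists what remains open. Some standard facts about initial ideals are collected in Lemma \ref{grob}, which is proved in an appendix.

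\section{Motivating example: a third-order recurrence}

Consider the T-system
\begin{equation}\label{ex3}
x_{n+3}\,x_n=x_{n+1}^2x_{n+2}^2+1,\qquad P_A=(z+1)(z^2-3z+1).
\end{equation}
Let $\la=(3+\sqrt5)/2$ and $u_n=\la^n+\la^{-n}$, so that $u_0,u_1,u_2,\ldots$ are the integers $2,3,7,18,\ldots$. Start from $x_i=2^{-u_i}$ for $i=0,1,2$. The first term on the right of (\ref{ex3}) is then 2-adically dominant for all $n\in\Z$, and $|x_n|_2=2^{u_n}$. The vectors of valuations along the orbit span only a plane, so they do not prevent the orbit from lying on a surface.

The missing direction is measured by $h_n=x_{n+2}x_n/x_{n+1}^3$, which satisfies
\[
h_{n+1}\,h_n=1+\eta_n,\qquad \eta_n=(x_{n+1}x_{n+2})^{-2}.
\]
The quantity $h_n^{(-1)^n}$ has limits $h^\pm$ as $n\to\pm\infty$, and
\begin{equation}\label{split}
h^+/h^-=\prod_{n\in\Z}(1+\eta_n)^{(-1)^{n+1}} .
\end{equation}

An invariant algebraic surface has only finitely many asymptotic values of $h$. On such a surface, however, one should be able to move so that a single $\eta_n$ is the largest, and varies continuously. By (\ref{split}), $h^+$ and $h^-$ cannot then both stay fixed. This heuristic argument is not used below. Its rigorous form is Proposition \ref{tangent}, and Example \ref{family} confirms that the orbit is dense.

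\section{Z-systems and monomial limits}

For a Laurent polynomial $F(z)=\sum F_iz^i$ with integer coefficients and a sequence $(x_n)$, write $x_n^F=\prod_ix_{n+i}^{F_i}$. Additive sequences are acted on by the shift, $(Sw)_n=w_{n+1}$.

A non-constant function that is periodic under a birational map yields a non-constant first integral, because the elementary symmetric functions of its iterates cannot all be constant. We use this without further comment.

\subsection{A common form for the two systems}

Put $a=A-C=P_C-P_A$ and $P=P_A$. On writing $x_n$ for the unknown in both cases, (\ref{T}) and (\ref{Y}) become
\begin{equation}\label{U}
x_n^{P}=\kappa_n,\qquad \kappa_n=(1+\eta)_n^{c},\qquad \eta_n=x_n^{-b},
\end{equation}
where
\[
(b,c)=(a,1)\ \text{ for the T-system},\qquad (b,c)=(1,a)\ \text{ for the Y-system}.
\]
In both cases $\kappa_n$ depends only on $x_{n+1},\ldots,x_{n+N-1}$.

Let $G$ be the monic greatest common divisor of $P$ and $c$, and let $r=\deg G$. Thus $G=1$ for the T-system, and $G=\gcd(P_A,P_C)$ for the Y-system. By (\ref{U}), the quantities
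\begin{equation}\label{Z}
\cZ_n=x_n^{P/G}\,(1+\eta)_n^{-c/G}\qquad\text{satisfy}\qquad \cZ_n^{G}=1 .
\end{equation}
This monomial recurrence is a version of the Z-system of Hone and Inoue \cite{hi}. It accounts for one source of first integrals.

\begin{propn}\label{cyc}
If $P_A$ and $P_C$ have a common root of unity, then (\ref{Y}) has a non-constant first integral.
\end{propn}

\begin{proof}
The Y-system is equivalent to $(1+y)_n^{P_A}=(1+y^{-1})_n^{P_C}$. Let $\Phi$ be a cyclotomic polynomial dividing $P_A$ and $P_C$, and put
\[
W_n=(1+y)_n^{P_A/\Phi}\,(1+y^{-1})_n^{-P_C/\Phi}.
\]
Then $W_n^\Phi=1$, so $W_n$ is periodic. The function $W_0$ involves only $y_0,\ldots,y_{N-1}$. It is non-constant, being asymptotic to the non-constant monomial $y_0^{P_A/\Phi}$ when these variables are large.
\end{proof}

\subsection{The dominant roots}

Let $d$ be the greatest common divisor of $N$ and the indices $j$ with $A_j>0$. The next lemma is related to Ringel's theorem on Coxeter transformations \cite{ringel}; we give a direct proof.

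\begin{lem}\label{roots}
Suppose that $A(1)\geq3$. Then $P$ has a unique real root $\la>1$, and is positive on $(\la,\infty)$. The roots of modulus at least $\la$ are the numbers $\la\omega$ with $\omega^d=1$. Those of modulus at most $\la^{-1}$ are their inverses, and all of these roots are simple.
\end{lem}

\begin{proof}
Since $A_j=A_{N-j}$, we can write $A=z^j+z^{N-j}+E$ for some $j$, where $E\neq0$ has non-negative coefficients. Then $P=D-E$ with $D=(1-z^j)(1-z^{N-j})$. The power series $E/D$ has non-negative coefficients and increases from $0$ to $\infty$ on $[0,1)$. It takes the value 1 at a unique point $\rho$ of this interval, with positive derivative.

For $|z|\leq\rho$, the equation $E(z)/D(z)=1$ holds exactly when $z^n=\rho^n$ for all exponents $n$ in the series. The greatest common divisor of these exponents is $d$. The lemma follows with $\la=\rho^{-1}$, because $P$ is a polynomial in $z^d$ and $P(z)=z^NP(z^{-1})$.
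\end{proof}

If $A(1)\leq2$, then $P$ is $1+z^N$, or $1-z^{N/2}+z^N$, or $(1-z^j)(1-z^{N-j})$. Its roots are then roots of unity, and it is positive on $(1,\infty)$.

From here to the end of subsection \ref{dense} we make the following assumption:
\begin{equation}\label{hyp}
\la:=\la_A>1,\quad\text{and in the case of the T-system also } \la_A>\la_C .
\end{equation}
It implies that $b(\la)>0$ and $b(\la^{-1})>0$. Indeed, for the T-system we have $b(\la)=P_C(\la)>0$ and $b(\la^{-1})=\la^{-N}b(\la)$.

\subsection{Admissible weights}

Let $\cW$ be the space of real sequences $w=(w_n)_{n\in\Z}$ with $P(S)w=0$. We identify it with $\R^N$ by means of $(w_0,\ldots,w_{N-1})$. Integer initial values give integer sequences, and $\cW_\Q$ denotes the rational ones. Put
\[
\pi_n(w)=(b(S)w)_n,
\]
and call $w$ \emph{admissible} if $\pi_n(w)>0$ for all $n\in\Z$. By Lemma \ref{roots}, each $u\in\cW$ has a unique decomposition
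\[
u=u^++u^-+u^0,\qquad S^du^\pm=\la^{\pm d}u^\pm,\qquad u^0_n=O(\mu^{|n|}),
\]
where $1<\mu<\la$ is fixed.

\begin{defn}\label{good}
A weight $u\in\cW$ is \emph{good} if $u$, $u^+$ and $u^-$ are admissible, and for each $l\in\Z$ there are $s,t>0$ such that the function $n\mapsto\pi_n(su^++tu^-)$ attains its minimum only at $n=l$.
\end{defn}

\begin{lem}\label{cone}
The good weights contain an open cone around $u^*=(\la^n+\la^{-n})_{n\in\Z}$.
\end{lem}

\begin{proof}
Let $u$ be within distance $\delta$ of $u^*$. Uniformly in $n$, we have $u_n-u_n^*=O(\delta\la^{|n|})$ and
\[
\pi_n(u^\pm)=(1+O(\delta))\,b(\la^{\pm1})\,\la^{\pm n}.
\]
Hence $u$ and $u^\pm$ are admissible for small $\delta$. With $s=\la^{-l}/b(\la)$ and $t=\la^l/b(\la^{-1})$,
\[
\pi_n(su^++tu^-)=(1+O(\delta))(\la^{n-l}+\la^{l-n}).
\]
Since $\la+\la^{-1}>2$, the minimum is attained only at $n=l$, for all $\delta$ below a bound independent of $l$. Positive multiples of good weights are good.
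\end{proof}

\subsection{Comparison with the monomial recurrence}

Let $R=\Q[x_0^{\pm1},\ldots,x_{N-1}^{\pm1}]$, and let $(x_n)_{n\in\Z}$ be the solution of (\ref{U}) in its field of fractions. Let $\xi_n\in R$ be the monomials determined by
\[
\xi_n^P=1,\qquad \xi_i=x_i\quad(0\leq i<N).
\]
Define field automorphisms $f$ and $g$ by $f(x_n)=x_{n+1}$ and $g(\xi_n)=\xi_{n+1}$. Let $\cA$ be the ring generated over $\Q$ by all $x_n^{\pm1}$ and $(1+\eta_n)^{\pm1}$. Then $g$ preserves $R$, and $f$ preserves $\cA$. Induction on $|n|$ in (\ref{U}) shows that $\cA$ is a localization of $R$, so it is Noetherian.

A weight $w\in\cW$ defines a degree on $R$ with $\deg_w\xi_n=w_n$. The degree $\deg_wF$ of a Laurent polynomial is the largest degree of its terms, and its initial form $\ini_wF$ is the sum of the terms of that degree. Both extend to quotients. The initial ideal $\ini_w\fa$ of an ideal $\fa$ is spanned by the initial forms of its elements. Note that
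\begin{equation}\label{gw}
\deg_w(gF)=\deg_{Sw}F,\qquad \ini_w(gF)=g(\ini_{Sw}F).
\end{equation}

Suppose that $w$ is admissible. Another induction in (\ref{U}) gives
\begin{equation}\label{init}
\ini_wx_n=\xi_n,\qquad \deg_w\eta_n=-\pi_n(w)<0,\qquad \ini_w\kappa_n=1 .
\end{equation}
It follows that each element of $\cA$ can be written with a denominator in $R$ that is invertible in $\cA$ and whose initial form is a monomial. So initial forms of elements of $\cA$ lie in $R$, and $\ini_w\cI=\ini_w(\cI\cap R)$ for every ideal $\cI\subset\cA$.

Put $\psi_m=f^mg^{-m}$ for $m\in\Z$. The sequence $(\psi_m\xi_n)_{n\in\Z}$ is the solution of the monomial recurrence that agrees with $(x_n)$ for $m\leq n<m+N$. Let $e\in\cW$ be the integer sequence with $e_1=\cdots=e_{N-1}=0$ and $e_N=1$. Comparing terms at $n=m+1,\ldots,m+N$ gives
\begin{equation}\label{kick}
\psi_{m+1}\xi_n=\kappa_m^{\,e_{n-m}}\;\psi_m\xi_n\qquad(m,n\in\Z).
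\end{equation}
In particular $\psi_m$ maps $R$ into $\cA$, and preserves degrees and initial forms for every admissible weight. The shifts of $e$ span $\cW_\Q$, so $\cW_\Q\cong\Q[z]/(P)$ as a module over $\Q[S]$.

\section{Initial ideals of orbit closures}

We need the following standard properties of Gr\"obner bases \cite{sturmfels}.

\begin{lem}\label{grob}
Let $\fa\subset R$ be an ideal, and let $w,w'\in\cW$.
\begin{enumerate}
\item[(i)] There is a finite set $\{\Gamma_i\}\subset\fa$, called a \emph{universal basis}, such that for every weight $v$ each $F\in\fa$ can be written as $\sum H_i\Gamma_i$ with $H_i\in R$ and $\deg_v(H_i\Gamma_i)\leq\deg_vF$.
\item[(ii)] The ideal $\ini_w\fa$ has a universal basis consisting of $w$-initial forms of elements of $\fa$.
\item[(iii)] For all small $\varepsilon>0$ we have $\ini_{w+\varepsilon w'}\fa=\ini_{w'}\ini_w\fa$. This ideal is homogeneous for both $w$ and $w'$. Each of its non-zero elements that is homogeneous for both weights equals $\ini_{w'}\ini_wF$ for some $F\in\fa$.
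\end{enumerate}
\end{lem}

\begin{proof}
See the appendix.
\end{proof}

\subsection{Tangency to the correction}

For $v\in\cW_\Q$, let $D_v$ be the derivation of $R$ with $D_v\xi_n=v_n\xi_n$ for all $n$.

\begin{propn}\label{tangent}
Let $u$ be a good weight, and let $\cI\subset\cA$ be an ideal with $f\cI=\cI$. Put $I=\cI\cap R$ and $J=\ini_{u^-}\ini_{u^+}I$. Then $D_vJ\subset J$ for every $v\in c(S)\cW_\Q$.
\end{propn}

\begin{proof}
Write $h=g^d$, $J^\pm=\ini_{u^\pm}I$ and $J'=\ini_{u^+}J^-$. Note that $J=\ini_{u^-}J^+$. Consider a weight $w=su^++tu^-$ with $s,t>0$. It is admissible, and so are its shifts
\[
w_{(m)}=S^{dm}w=\la^{dm}su^++\la^{-dm}tu^- .
\]

\emph{Step 1: $J=J'=\ini_wI$.} By (\ref{init}), $\ini_v(fF)=g(\ini_{Sv}F)$ for admissible $v$ and $F\in\cA$. Since $f\cI=\cI$, this gives $\ini_vI=g(\ini_{Sv}I)$. Taking $v=u^\pm$ and iterating $d$ times shows that $hJ^\pm=J^\pm$. By (\ref{gw}), also $hJ=J$ and $hJ'=J'$.

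For every $m$ we have $\ini_wI=h^m(\ini_{w_{(m)}}I)$. By Lemma \ref{grob}(iii), the ideal $\ini_{w_{(m)}}I$ equals $J$ when $m$ is large and positive, and equals $J'$ when $m$ is large and negative. This proves the claim.

\emph{Step 2: approximation.} Let $\fa\subset R$ be an ideal such that $\fb=\ini_{u^+}\fa$ satisfies $h\fb=\fb$. Let $F\in\fb$ and $B\in\R$. We claim that for all large $m$ there is $F'\in h^m\fa$ with $\deg_w(F-F')<B$.

Choose $\Gamma_i\in\fa$ whose forms $\gamma_i=\ini_{u^+}\Gamma_i$ are a universal basis of $\fb$. There is $\varepsilon>0$ such that, for all $i$ and all large $m$,
\[
\deg_{w_{(m)}}(\Gamma_i-\gamma_i)\leq\deg_{w_{(m)}}\gamma_i-\varepsilon\la^{dm}.
\]
Since $h^{-m}F\in\fb$, we can write $h^{-m}F=\sum H_i\gamma_i$ with
\[
\deg_{w_{(m)}}(H_i\gamma_i)\leq\deg_{w_{(m)}}(h^{-m}F)=\deg_wF .
\]
Then $F'=h^m(\sum H_i\Gamma_i)$ satisfies $\deg_w(F-F')\leq\deg_wF-\varepsilon\la^{dm}$, as required. The same argument works with $u^-$ and $h^{-m}$ in place of $u^+$ and $h^m$.

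Now let $F\in J$. The second version of the claim, with $\fa=J^+$, approximates $F$ by an element of $h^{-m}J^+=J^+$. The first version, with $\fa=I$, approximates that element by one of $h^mI$. Since $J=J'$, we can also do this with the signs reversed. Hence for every $B$, and every large multiple $L$ of $d$, there are $F_\pm\in I$ with
\[
\deg_w(F-g^{\pm L}F_\pm)<B .
\]
Applying $\psi_{\pm L}$, which preserves $\deg_w$, we obtain
\begin{equation}\label{near}
\deg_w(\psi_{\pm L}F-f^{\pm L}F_\pm)<B,\qquad f^{\pm L}F_\pm\in\cI .
\end{equation}

\emph{Step 3: comparison of the two ends.} Fix $l\in\Z$, and choose $s,t$ so that $\pi_n(w)$ is minimal only at $n=l$. By (\ref{kick}),
\[
\frac{\psi_L\xi_n}{\psi_{-L}\xi_n}=\prod_{m=-L}^{L-1}\kappa_m^{\,e_{n-m}} .
\]
The right side is a finite product of integer powers of the factors $1+\eta_k$. For large $L$, the exponent of $1+\eta_l$ is
\[
v_n=\sum_jc_je_{n-l+j},\qquad\text{that is,}\qquad v=S^{-l}c(S)e,
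\]
where the $c_j$ are the coefficients of $c$. The product therefore equals $1+v_n\eta_l$ plus an element of degree less than $-\pi_l(w)$.

Let $F\in J$ be non-zero and $w$-homogeneous, and put $B=\deg_wF-\pi_l(w)$. Applying the last expansion to each monomial of $F$ gives
\[
\deg_w\bigl(\psi_LF-\psi_{-L}F-\xi_l^{-b}\,D_vF\bigr)<B .
\]
If $D_vF\neq0$, then $\xi_l^{-b}D_vF$ is homogeneous of degree exactly $B$. By (\ref{near}), it is the initial form of $f^LF_+-f^{-L}F_-\in\cI$. By Step 1 it lies in $J$, and so does $D_vF$, since $\xi_l^{-b}$ is a monomial.

The ideal $J$ is spanned by its $w$-homogeneous elements, so $D_vJ\subset J$. Finally, the sequences $S^{-l}c(S)e$ for $l\in\Z$ span $c(S)\cW_\Q$.
\end{proof}

\subsection{Orbits that escape in both directions}

Let $u$ be a good weight with integer entries, let $\ell$ be a prime, and write $|\cdot|$ for the $\ell$-adic absolute value. Take rational numbers $\sx_0,\ldots,\sx_{N-1}$ with $|\sx_i|=\ell^{u_i}$.

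By induction in (\ref{U}), every generator of $\cA$ is regular and non-zero at this point. We use the symbols $\sx_n$ and $\sz_n$ for the values of $x_n$ and $\cZ_n$. The induction also gives $|\sx_n|=\ell^{u_n}$ for all $n\in\Z$, and shows that the value of $\eta_n$ has absolute value $\ell^{-\pi_n(u)}<1$. In particular, the whole orbit is well defined.

Let $\cI\subset\cA$ be the ideal of functions that vanish at the points $\sx^{(n)}=(\sx_n,\ldots,\sx_{n+N-1})$ for all $n\geq0$. Then $f\cI\subset\cI$. Since the ascending chain of ideals $f^{-m}\cI$ stabilizes, $f\cI=\cI$. The orbit is Zariski dense exactly when $I=\cI\cap R$ is zero.

As $u^+$ is admissible, there is $\varepsilon>0$ with $\pi_n(u)\geq\varepsilon\la^n$ for $n\geq0$. By (\ref{kick}), the value of $\psi_m\xi_n$ converges in $\Q_\ell$ as $m\to+\infty$. The limits $\st_n$ satisfy
\begin{equation}\label{lim}
\st_n^P=1,\qquad |\st_n|=\ell^{u_n},\qquad |\st_n/\sx_n-1|\leq\ell^{-\varepsilon\la^n}\quad(n\geq0).
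\end{equation}
Put $\st^{(n)}=(\st_n,\ldots,\st_{n+N-1})$. We also have
\begin{equation}\label{zlim}
\st_n^{P/G}=\sz_n\qquad(n\in\Z).
\end{equation}
Indeed, the ratio $\theta_n$ of the two sides satisfies $\theta_n^G=1$, and tends to 1 as $n\to+\infty$. The first and last coefficients of $G$ are $\pm1$. So if $r$ consecutive terms $\theta_n$ lie in the group $1+\ell^k\Z_\ell$, then all of them do. This holds for every $k$, whence $\theta_n=1$.

The next proof uses the Skolem--Mahler--Lech theorem \cite{lech} in the following form. Suppose that no quotient of two distinct characteristic roots of a rational linear recurrence sequence is a root of unity. Then the sequence is identically zero, or has finitely many zeros.

\begin{propn}\label{orbit}
For each non-zero $F\in I$, the Laurent polynomial $\ini_{u^-}\ini_{u^+}F$ vanishes at $\st^{(n)}$ for all $n$ in some infinite arithmetic progression.
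\end{propn}

\begin{proof}
Put $Q=\ini_{u^+}F$ and $\delta=\deg_{u^+}F$. Throughout, $n$ is a multiple of $d$. As $n\to+\infty$,
\begin{equation}\label{asym}
S^nu=\la^nu^++o(\la^n),\qquad S^{-n}u=\la^nu^-+o(\la^n)
\end{equation}
in $\R^N$. Each term of $Q$ therefore has absolute value $\ell^{\delta\la^n+o(\la^n)}$ at $\st^{(n)}$. The remaining terms of $F$ are smaller by a factor exponential in $\la^n$. From $F(\sx^{(n)})=0$ and (\ref{lim}) we obtain $\varepsilon'>0$ with
\begin{equation}\label{small}
|Q(\st^{(n)})|\leq\ell^{(\delta-\varepsilon')\la^n}\qquad\text{for large } n .
\end{equation}

For an exponent vector $k\in\Z^N$, put $\tau_k(n)=\sum_ik_iu_{n+i}$. Choose a positive multiple $m$ of $d$ such that, among 1 and the $m$-th powers of the roots of $P$, no quotient of distinct numbers is a root of unity. By the Skolem--Mahler--Lech theorem, each $\tau_k$ is either constant on $m\Z$, or takes every value only finitely often there.

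Call two exponents $k,k'$ of $Q$ equivalent if $\tau_{k-k'}$ is constant on $m\Z$. Write $Q=\sum Q_\nu$ according to the equivalence classes, and pick an exponent $k_\nu$ in each. By the second formula in (\ref{asym}), equivalent exponents have the same $u^-$-degree. Thus $\ini_{u^-}Q$ is a sum of some of the $Q_\nu$. It suffices to show that all the $Q_\nu$ vanish along one progression.

Write $\st_n=\ell^{-u_n}\beta_n$. The $\beta_n$ are $\ell$-adic units with $\beta_n^P=1$. This recurrence is invertible modulo each power of $\ell$, so $(\beta_n)$ is periodic modulo each such power. For $n\in m\Z$ we have
\[
Q_\nu(\st^{(n)})=\ell^{-\tau_{k_\nu}(n)}\,q_\nu(n),
\]
where $q_\nu(n)$ is a fixed Laurent polynomial evaluated at $(\beta_n,\ldots,\beta_{n+N-1})$. If $q_\nu(n_0)\neq0$, then periodicity shows that $|q_\nu|$ is constant on some progression through $n_0$. Treating the classes in turn, we find an infinite progression in $m\Z$ on which each $|q_\nu|$ is constant, possibly zero.

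Suppose that one of these constants is non-zero. For large $n$ in the progression, the non-zero numbers $Q_\nu(\st^{(n)})$ have distinct absolute values, by the choice of the classes. Each of these absolute values is $\ell^{\delta\la^n+o(\la^n)}$. By the ultrametric inequality so is $|Q(\st^{(n)})|$, contrary to (\ref{small}).
\end{proof}

\section{Dense orbits and first integrals}

\subsection{A criterion for density}\label{dense}

We use Laurent's theorem \cite{laurent}. It states that the zeros of a non-zero Laurent polynomial in a finitely generated subgroup of $(\Q^\times)^r$ lie in finitely many sets, on each of which some non-trivial monomial is constant. Its application to monomial maps is well known; see \cite{gs}.

\begin{thm}\label{crit}
Assume (\ref{hyp}), and suppose that no root of $G$ is a root of unity. Let $u$ be a good integer weight, and let $\sx_0,\ldots,\sx_{N-1}$ be rational numbers with $|\sx_i|_\ell=\ell^{u_i}$ for some prime $\ell$. If $\sz_0,\ldots,\sz_{r-1}$ are multiplicatively independent, then the forward orbit of $(\sx_0,\ldots,\sx_{N-1})$ under (\ref{U}) is Zariski dense. When $G=1$, the condition on the $\sz_i$ is empty.
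\end{thm}

\begin{proof}
Suppose that the ideal $I$ of the orbit is non-zero. Then so is $J=\ini_{u^-}\ini_{u^+}I$. By Proposition \ref{tangent}, $J$ is stable under the derivations $D_v$ with $v$ in
\[
V=c(S)\cW_\Q=G(S)\cW_\Q=\{v\in\cW_\Q:\ (P/G)(S)v=0\}.
\]
These derivations act diagonally on monomials. The monomial with exponent vector $(k_0,\ldots,k_{N-1})$ is killed by all of them exactly when $P/G$ divides $\sum k_iz^i$. As $P/G$ is monic, their common kernel is
\[
R_0=\Q[\zeta_0^{\pm1},\ldots,\zeta_{r-1}^{\pm1}],\qquad \zeta_i=\xi_i^{P/G}.
\]
Each joint eigenspace is a monomial times $R_0$. Since $J$ is spanned by joint eigenvectors, $J\cap R_0\neq0$.

Taking a homogeneous component, we find a non-zero element $K(\zeta_0,\ldots,\zeta_{r-1})$ of $J$ that is homogeneous for both $u^+$ and $u^-$. By Lemma \ref{grob}(iii), it equals $\ini_{u^-}\ini_{u^+}F$ for some $F\in I$. Proposition \ref{orbit} and (\ref{zlim}) give
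\[
K(\sz_n,\ldots,\sz_{n+r-1})=0\qquad\text{for infinitely many } n .
\]
If $r=0$, then $K$ is a non-zero constant and we have a contradiction.

If $r>0$, note that all the $\sz_n$ lie in the group generated by $\sz_0,\ldots,\sz_{r-1}$. By Laurent's theorem there are integers $n>n'\geq0$, and a non-zero integer polynomial $k(z)$ of degree less than $r$, with $\sz_n^k=\sz_{n'}^k$. By (\ref{Z}) and multiplicative independence, $G$ divides $k(z)(z^n-z^{n'})$. But $G$ is coprime to $z^n-z^{n'}$, and $\deg k<r$. This is again a contradiction.
\end{proof}

\subsection{The T-systems with $\la_A=\la_C=1$}

These recurrences form the families studied in \cite{fm,fh}, and their first integrals are known; see also \cite{gk}. We include short constructions for completeness.

\begin{propn}\label{zero}
If $A(1)\leq2$ and $C(1)\leq2$, then (\ref{T}) has a non-constant rational first integral.
\end{propn}

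\begin{proof}
To show that a function is non-constant, we fix positive values of $x_1,\ldots,x_{N-1}$ and let $x_0\to0^+$. No variable occurs in both monomials of (\ref{T}). Solving backwards, it follows that $x_{-1},\ldots,x_{1-N}$ have positive finite limits. On the other hand, $x_N\to\infty$.

We may assume that $A(1)\geq C(1)$. Since $A$ and $C$ are palindromic with disjoint supports, there are four cases.

(a) If $A(1)\leq1$, the recurrence is $x_{n+N}x_n=2$ or $x_{n+N}x_n=x_{n+N/2}+1$. Its general solution has period $2N$ or $5N/2$ respectively.

(b) Suppose that $x_{n+N}x_n=x_{n+p}x_{n+q}+1$ with $p+q=N$. Subtracting the relations at $n$ and $n+p$ shows that $(x_n+x_{n+2p})/x_{n+p}$ has period $q$. At $n=-p$ this function is unbounded in the above limit.

(c) Suppose that $x_{n+N}x_n=x_{n+p}x_{n+q}+x_{n+N/2}$ with $p+q=N$ and $p<q$. The determinants $\Delta_k(n)=\det(x_{n+ip+jq})_{0\leq i,j<k}$ satisfy the Desnanot--Jacobi identity
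\[
\Delta_{k+1}(n)\Delta_{k-1}(n+N)=\Delta_k(n)\Delta_k(n+N)-\Delta_k(n+p)\Delta_k(n+q).
\]
From $\Delta_2(n)=x_{n+N/2}$ we get $\Delta_3=1$, and then $\Delta_4=0$. Hence there are unique functions $K_n^{(i)}$ with
\[
x_{n+3p+jq}=\sum_{i=0}^2K_n^{(i)}x_{n+ip+jq}\qquad(j=0,1,2),
\]
and the same relation holds for $j=3$. By uniqueness, $K_{n+q}^{(i)}=K_n^{(i)}$. For $n=N-3p$ and $j=0$, the relation expresses $x_N$ in terms of three variables that stay bounded. So one of these periodic functions is non-constant.

(d) Suppose that $x_{n+N}x_n=x_{n+p}x_{n+N-p}+x_{n+q}x_{n+N-q}$ with $1\leq p<q\leq N/2$. Put $(d_1,d_2,d_3)=(N-p-q,\,N-q,\,N-p)$ and
\[
F^{ij}_n=\frac{x_n\,x_{n+d_i+d_j}}{x_{n+d_i}\,x_{n+d_j}} .
\]
The recurrence at the index $n+d_1$ reads
\[
x_{n+d_1}x_{n+d_2+d_3}=x_{n+d_2}x_{n+d_1+d_3}+x_{n+d_3}x_{n+d_1+d_2}.
\]
Multiplying by suitable monomials gives the two identities
\[
F^{23}_n=F^{13}_n+F^{12}_n,\qquad F^{23}_{n+d_1}=F^{13}_{n+d_2}+F^{12}_{n+d_3}.
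\]
Eliminating $F^{23}$ shows that
\[
H=\sum_{i=0}^{p-1}F^{13}_{n+i}+\sum_{i=0}^{q-1}F^{12}_{n+i}
\]
is independent of $n$. For positive initial values, $H\geq F^{12}_{-d_1}=x_{-d_1}x_{d_2}/(x_0x_p)$, which is unbounded.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainT}]
If $\la_A\neq\la_C$, we may assume that $\la_A>\la_C$. Lemma \ref{cone} supplies a good integer weight $u$. Theorem \ref{crit}, with $G=1$, applies to $\sx_i=2^{-u_i}$. The case $\la_A=\la_C=1$ is Proposition \ref{zero}.

It remains to see that the exchange matrix $(b_{jk})_{1\leq j,k\leq N}$ is degenerate if $\la_A=\la_C=\la>1$. By \cite{fm}, this matrix is skew-symmetric and satisfies
\[
b_{1,j+1}=b_{j,N}=a_j,\qquad b_{j+1,k+1}=b_{jk}+a_jC_k-a_kC_j\qquad(1\leq j,k<N).
\]
For $\rho_j=\sum_kb_{jk}\la^{k-1}$, these relations give
\[
\rho_1=a(\la),\qquad \rho_{j+1}=\la\rho_j-a_jP_C(\la)-C_j\,a(\la).
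\]
Since $P_C(\la)=a(\la)=0$, the vector $(1,\la,\ldots,\la^{N-1})$ lies in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainY}]
By Proposition \ref{cyc}, we may assume that no root of $G=\gcd(P_A,P_C)$ is a root of unity.

Suppose first that $\max(\la_A,\la_C)>1$. After inverting the variables if necessary, we have $\la_A>1$. By Lemma \ref{cone} there are $N$ linearly independent good integer weights $u^{(1)},\ldots,u^{(N)}$. Choose distinct primes $\ell_1,\ldots,\ell_N$, and put
\[
\sx_i=\prod_{j=1}^N\ell_j^{-u^{(j)}_i}\qquad(0\leq i<N).
\]
The values of the functions $1+\eta_n$ are units at each $\ell_j$. By (\ref{Z}), the $\ell_j$-adic valuation of $\sz_n$ is therefore $-((P/G)(S)u^{(j)})_n$.

Suppose that $\sz_0^k=1$ for an integer polynomial $k(z)$ of degree less than $r$. Then the coefficient vector of $kP/G$, which has degree less than $N$, is orthogonal to every $u^{(j)}$. Hence $k=0$. So $\sz_0,\ldots,\sz_{r-1}$ are multiplicatively independent, and Theorem \ref{crit} gives a dense orbit.

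Now suppose that $\la_A=\la_C=1$. All roots of $P_A$ are roots of unity, so $G=1$. Let $(x_n)$ be the general solution of (\ref{T}), and put $y_n=x_n^{a}$, as in \cite{fz4}. Then
\[
1+y_n=x_n^{P_C},\qquad 1+y_n^{-1}=x_n^{P_A},
\]
so $(y_n)$ solves (\ref{Y}). Choose integer polynomials $U,V$ such that $UP_A+VP_C$ is a non-zero integer $m$. Then
\[
x_n^m=(1+y^{-1})_n^U\,(1+y)_n^V .
\]
Thus $\Q(x_0,\ldots,x_{N-1})$ is algebraic over $\Q(y_0,\ldots,y_{N-1})$. In particular $y_0,\ldots,y_{N-1}$ are algebraically independent, and $(y_n)$ is the general solution of (\ref{Y}).

Take the first integral given by Proposition \ref{zero}. The coefficients of its minimal polynomial over $\Q(y_0,\ldots,y_{N-1})$ are first integrals of (\ref{Y}), and they are not all constant.
\end{proof}

\subsection{Examples}

\begin{exa}\label{family}
For $N\geq3$, consider
\[
x_{n+N}\,x_n=x_{n+1}x_{n+N-1}\prod_{j=1}^{N-1}x_{n+j}+1,
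\]
which is (\ref{ex3}) when $N=3$. Here $P_A=(z^2-3z+1)(1+z+\cdots+z^{N-2})$ and $P_C=1+z^N$. The weight $u^*$ of Lemma \ref{cone} is the integer sequence $2,3,7,18,47,\ldots$. By Theorem \ref{crit}, the point
\[
(2^{-2},\,2^{-3},\,2^{-7},\,2^{-18},\ldots)\in\Q^N
\]
has a Zariski dense orbit, as does every rational point with the same 2-adic valuations. Along these orbits the 2-adic valuations span only a plane.

The polynomials $P_A$ and $P_C$ are coprime for even $N$, and share the root $-1$ for odd $N$. The corresponding Y-system therefore has a dense rational orbit for even $N$, and a non-constant first integral for odd $N$.
\end{exa}

\begin{exa}\label{left}
The tuple $(-2,6,-4,6,-2)$, considered in \cite{hi}, has
\[
\gcd(P_A,P_C)=(z^2+1)(z^2-3z+1),\qquad \la_A=\la_C=\frac{3+\sqrt5}{2}.
\]
Its Y-system has a first integral by Proposition \ref{cyc}. Its T-system lies outside the scope of Theorem \ref{mainT}. Since $b(\la)=0$, the two monomials in (\ref{T}) have the same degree for the weights $(\la^{\pm n})$, and $u^*$ is not admissible.
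\end{exa}

\section{Conclusions}

Theorem \ref{mainY} settles the Zariski dense orbit conjecture for all Y-systems of period 1 quivers. Whenever one of the two growth rates exceeds 1, the only obstruction to a dense rational orbit is a periodic part of the Z-system. Theorem \ref{mainT} settles the conjecture for the T-systems, apart from those with $\la_A=\la_C>1$. The solutions of these remaining systems give solutions of the Y-system with $\cZ_n=1$, and our orbits do not lie on that locus.

For quivers of higher period, one would need a bi-infinite orbit of weights along which the dominant monomials are known. In addition, several of the corrections $\eta_n$ could have the same degree, and Step 3 of Proposition \ref{tangent} would have to separate them. We have not done this, and Conjecture \ref{zdo} for general mutation loops is not settled here.

\section*{Appendix: Proof of Lemma \ref{grob}}

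(i) Homogenize the ideal $\fa\cap\Q[x_0,\ldots,x_{N-1}]$ with one extra variable. The resulting homogeneous ideal has a finite set of homogeneous elements that is a Gr\"obner basis for every term order \cite[Chapter 1]{sturmfels}. Let the $\Gamma_i$ be their dehomogenizations.

Given $v$, give the extra variable weight zero, and then add a large constant to the weights of all the variables. The resulting positive weight can be refined to a term order. Multiply $F\in\fa$ by a monomial to make it a polynomial, homogenize it, and apply the division algorithm. All summands have the same total degree, and none has larger weight than the dividend. Dehomogenizing and dividing by the monomial gives the required expression. It follows that the forms $\ini_v\Gamma_i$ generate $\ini_v\fa$.

(ii) The ideal $\ini_w\fa$ is $w$-homogeneous, and each of its non-zero homogeneous elements is the initial form of an element of $\fa$. Replacing the members of a universal basis by their $w$-homogeneous components preserves the property in (i).

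(iii) Take a finite set $\mathcal G\subset\fa$ that contains a universal basis of $\fa$, and whose $w$-initial forms contain a universal basis of $\ini_w\fa$. For small $\varepsilon>0$ we have $\ini_{w+\varepsilon w'}\Gamma=\ini_{w'}\ini_w\Gamma$ for all $\Gamma\in\mathcal G$. These forms generate each of the two ideals, and they are homogeneous for both weights.

Finally, let $K\neq0$ be an element of this ideal that is homogeneous for both weights. Then $K=\ini_{w'}Q$ for some $Q\in\ini_w\fa$. We may replace $Q$ by its $w$-homogeneous component of degree $\deg_wK$, which is $\ini_wF$ for some $F\in\fa$. \qed

\end{document}
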